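\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\la}{\lambda}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HE}{\mathrm{HE}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\title{Kronecker webs, potentials, and heavenly PDEs\\ for arbitrary Nijenhuis operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

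\begin{document}
\maketitle

\begin{abstract}
In 2022 Panasyuk and Szereszewski attached to a Nijenhuis operator $L$ in 4D the heavenly PDE $dd_Lf\wedge dd_Lf=0$. They proved that a divergence free Kronecker web has a potential solving it, provided that the partial Nijenhuis operator of the web extends to $L$, that $L$ is cyclic, and that $\Tr L$ is constant along one foliation of the web. We replace these three hypotheses by necessary and sufficient conditions, valid in every dimension and for every analytic Nijenhuis operator, singular points included. This solves their realization problem and proves their conjecture on webs of corank 2. We then determine exactly which operators give heavenly PDEs with nondegenerate solutions. In 4D such a PDE produces all self-dual vacuum Einstein metrics if and only if the eigenvalues of $L$ are constant. Otherwise each vacuum metric that it produces has a nonparallel Killing spinor of valence four.
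\end{abstract}

\tableofcontents

\section*{Introduction}

The theorem of Mason and Newman \cite{MN} encodes a self-dual vacuum Einstein metric, complex or neutral, locally by a frame $V_1,\dots,V_4$ and a volume form $\omega$:
\begin{equation}\label{MN}
\begin{gathered}
{[V_1+\la V_2,\,V_3+\la V_4]}\equiv0,\qquad \mathcal L_{V_i}\omega=0,\\
g=\omega(V_1,V_2,V_3,V_4)\,(V^1\odot V^4-V^2\odot V^3).
\end{gathered}
\end{equation}
The two commuting fields define a family of foliations $\F_\la$, called a divergence free Kronecker web. Such webs arise from the two equations of Pleba\'nski \cite{Ple} and from the general heavenly equation of Schief \cite{Sch}. Each of these equations locally gives all self-dual vacuum metrics; for the last one this was shown by Konopelchenko, Schief and Szereszewski \cite{KSS}.

Panasyuk and Szereszewski \cite{PS} found a source of many further equations. Every Nijenhuis operator $L$ in 4D gives an integrable PDE
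\begin{equation}\label{heav}
dd_Lf\wedge dd_Lf=0,
\end{equation}
and the general heavenly equation corresponds to a constant diagonal $L$. A Kronecker web is determined by a partial Nijenhuis operator $N\colon T\F_\infty\to TM$. Their theorem on the potential \cite[Th.~3.4, Cor.~3.5]{PS} says that a divergence free web in 4D comes from a solution of \eqref{heav} if
\begin{enumerate}
\item[(I)] $L$ extends $N$;
\item[(II)] $L$ is cyclic;
\item[(III)] $\Tr L$ is constant along $\F_\infty$.
\end{enumerate}
They ask whether (I) can be achieved for each normal form on their list (the realization problem), and whether their five equations $\mathbf{A_4,B_4,C_3,D_3,E_1}$ give all self-dual vacuum metrics \cite[Sec.~8]{PS}. They also conjecture that their Theorem 3.4 extends to all divergence free webs of corank 2 \cite[Rem.~3.6]{PS}.

The closest earlier results known to us are the following. The realization problem for general Kronecker webs was posed in \cite{Pan}. Constant diagonal extensions exist \cite{Tur10,Pan}, and for Veronese webs in 3D the problem was solved for the cyclic normal forms in \cite{KP}. For a constant diagonal operator the potential was constructed in 4D in \cite{KSS}, and recently in 5D in \cite{PS26}. Hypothesis (II) comes from the $dd_L$-lemma for 2-forms and cyclic operators \cite{Tur97,BKM21}.

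In this paper $L$ is an arbitrary germ of an analytic Nijenhuis operator, and the dimension and the corank of the web are arbitrary. We show that (I) can be achieved by a change of coordinates as soon as it can be achieved \emph{at one point} (Theorem \ref{real}). We replace (II) and (III) by a necessary and sufficient condition (Theorem \ref{pot}). These results lead to our main result, Theorem \ref{main}, which in 4D says the following.
\begin{itemize}
\item Equation \eqref{heav} has a solution defining a web of 3-web type near $p$ if and only if each eigenspace of $L_p$ is either a line or a two-dimensional nonabelian Lie algebra under the bracket $(\partial_vL)w-(\partial_wL)v$.
\item If this holds and the eigenvalues of $L$ are constant, the solutions near $p$ produce all germs of self-dual vacuum metrics.
\item If the eigenvalues are not constant, every vacuum metric produced has a nonparallel Killing spinor of valence four. There is a self-dual vacuum metric no open piece of which is produced by any such equation.
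\end{itemize}
Theorem \ref{exact} characterizes the webs described by a given equation, for a class of operators that contains all the cyclic ones and all the normal forms of \cite{PS} with nondegenerate solutions.

The main idea is to work on holomorphic discs in the $\la$-plane around the eigenvalues of $L_p$. The flows of the vector fields $(\la-L)\eta$ present $L$ as a quotient of multiplication by $\la$ on a Banach space of such discs. First integrals of $\F_\la$ map the web into the same space and turn $N$ into multiplication by $\la$. The composition of the two maps is the required change of coordinates. The potential is then obtained by the splitting and Liouville argument familiar from twistor theory.

Sections \ref{s1} and \ref{s2} contain the facts on webs that we need, including the construction of a divergence free web without polynomial integrals. The realization problem is solved in Section \ref{s3}, and potentials are treated in Section \ref{s4}. Section \ref{s5} contains the main theorem. In Section \ref{s6} we return to 4D.

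We work with germs in the real or complex analytic category. The proofs are written in the complex case. In the real case one complexifies, and makes real choices at real eigenvalues and conjugate choices at conjugate ones. The maps constructed then commute with conjugation, and a potential can be replaced by its real part. The differential $d$ treats $\la$ as a parameter. A \emph{unit} is a nowhere vanishing holomorphic function.

\section{Kronecker webs and their twistor spaces}\label{s1}

\begin{defi}
A \emph{Kronecker web} of rank $n$ and corank $c$ on a germ $(M,p)$ of dimension $m=n+c$ consists of a foliation $\F=\F_\infty$ of rank $n$ and a morphism $N\colon T\F\to TM$ with the following property. For every $\la\in\C$ the morphism $N_\la:=\la-N$ is injective, and its image is the tangent bundle of a foliation $\F_\la$.
\end{defi}

This agrees with the definition in \cite{PS}. Indeed, if $[N_\la X,N_\la Y]=N_\la Z(\la)$, then $Z$ is entire and $O(\la)$, and comparison of coefficients gives the identities defining a partial Nijenhuis operator.

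By Kronecker's theorem $T_pM$ has a basis $e_{ij}$, $1\le i\le c$, $0\le j\le n_i$, such that the $e_{ij}$ with $j<n_i$ span $T_p\F$ and $Ne_{ij}=e_{i,j+1}$. We call $\nn=(n_1\ge\dots\ge n_c\ge 0)$ the \emph{type} of the web. In 4D, the 3-web type is $\nn=(1,1)$. The annihilator of $T_p\F_\la$ is spanned by the covectors $\sum_j\la^je^{ij}$. Hence these annihilators together span $T_p^*M$. Also, the spaces $T_pM/T_p\F_\la$ form a bundle $\cN\cong\bigoplus\cO(n_i)$ over $\PP^1$ with $H^0(\cN)=T_pM$.

A \emph{defining form} is a nowhere vanishing $c$-form $\beta$ with kernel $T\F$. Write $\beta=i(X_1\wedge\dots\wedge X_n)\omega$, where $(X_i)$ is a frame of $T\F$ and $\omega$ is a volume form, and put
\[
\beta_\la:=i(N_\la X_1\wedge\dots\wedge N_\la X_n)\,\omega=\la^n\beta+\cdots.
\]
This form depends only on $\beta$, vanishes nowhere, and has kernel $T\F_\la$. For an operator $L$ on $M$ put $L_\la:=\la-L$ and $\chi_L:=\det L_\la$. We write $\alpha\circ A$ for the form $\alpha(A\,\cdot\,,\dots,A\,\cdot\,)$. If $L$ extends $N$, then $\omega\circ L_\la=\chi_L\omega$ gives (cf.\ \cite[Prop.~1.2]{Tur10})
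\begin{equation}\label{chi}
\beta_\la\circ L_\la=\chi_L\,\beta .
\end{equation}

We shall twice use the following standard construction, cf.\ \cite{Pen,GZ,Zak}.

\begin{lemm}\label{tw}
Let $Z\to\PP^1$ be a holomorphic submersion with a section $p$ whose normal bundle is $\bigoplus\cO(n_i)$, $n_i\ge0$. The nearby sections form a manifold $M$. The evaluation maps $\mathrm{ev}_\la\colon M\to Z_\la$ are submersions, and their fibres form a Kronecker web of type $\nn$ at $p$.
\end{lemm}

\begin{proof}
The normal bundle has $H^1=0$. By Kodaira's theorem \cite{Kod}, $M$ is therefore a manifold with $T_qM=H^0(\cN_q)$, where $\cN_q$ is the normal bundle of the section $q$. For $q$ near $p$ this bundle is generated by global sections, so $\mathrm{ev}_\la$ is a submersion. The kernel of $d_q\mathrm{ev}_\la$ consists of the sections vanishing at $\la$. Let $N$ multiply the sections vanishing at $\infty$ by the affine coordinate of $\PP^1$. Then $N_\la$ maps them bijectively onto the sections vanishing at $\la$.
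\end{proof}

\section{Divergence free webs and polynomial integrals}\label{s2}

Following \cite{PS}, we call a web \emph{divergence free} if there are a frame $(X_i)$ of $T\F$ and a volume form $\omega$ such that, for each $\la$, the fields $N_\la X_i$ commute and preserve $\omega$. The next lemma is proved in 4D in \cite[Cor.~2.4]{PS}; for 5D see \cite{PS26}.

\begin{lemm}\label{div}
A Kronecker web is divergence free if and only if it has a defining form $\Sigma$ with $d\Sigma_\la\equiv0$.
\end{lemm}

\begin{proof}
The ``only if'' part is \cite[Th.~2.2]{PS}. Conversely, since the annihilators of the $T_p\F_\mu$ span $T_p^*M$, there are first integrals $h_1,\dots,h_n$ of foliations $\F_{\mu_1},\dots,\F_{\mu_n}$ whose differentials restrict to a coframe of $T\F$. Let $(X_i)$ be the dual frame. Then $(N_\la X_i)h_j$ equals $\la-\mu_j$ for $i=j$, and $0$ otherwise. The commutators of the fields $N_\la X_i$ are tangent to $\F_\la$ and annihilate all $h_j$. So they vanish for generic $\la$, hence for all $\la$. Define $\omega$ by $\Sigma=i(X_1\wedge\dots\wedge X_n)\omega$. Then
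\[
i(N_\la X_i)\,\omega=\pm\bigwedge_{j\ne i}\frac{dh_j}{\la-\mu_j}\wedge\Sigma_\la ,
\]
and this form is closed.
\end{proof}

A \emph{polynomial integral} of a web is a function $s(x,\la)$, polynomial in $\la$, such that each $s(\cdot,\la)$ is constant along $\F_\la$. It is \emph{trivial} if its coefficients are constants. For the web of a metric \eqref{MN}, the integrals of degree $\le k$ are the Killing spinors of valence $(0,k)$, and the trivial ones are the parallel spinors; see \cite{DM}.

\begin{theo}\label{noint}
For every type $\nn$ with $c\ge2$ and $n_c\ge1$ there is a divergence free web of this type which has no nontrivial polynomial integral of degree $\le m$ on any connected open subset.
\end{theo}

\begin{proof}
Put $k=2m+2$. Let $G(\cdot,\la)\colon\C^c\to\C^c$ be the composition of the $c$ shears $z_i\mapsto z_i+\la^{-m-1}z_{i+1}^k$, with indices modulo $c$. It preserves volume, and
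\[
G_i(z,\la)=z_i+\la^{-m-1}z_{i+1}^k+O(|z|^{k+1}).
\]
Glue $\{|\la|<2\}\times\C^c_z$ and $\{1<|\la|\le\infty\}\times\C^c_w$ by $w_i=\la^{-n_i}G_i(z,\la)$, and apply Lemma \ref{tw} to the zero section $p$. The form $dz_1\wedge\dots\wedge dz_c=\la^n dw_1\wedge\dots\wedge dw_c$ pulls back to a closed form on $M$. Its ratio to any $\beta_\la$ is a unit on $M\times\PP^1$, hence is independent of $\la$. By Lemma \ref{div} the web is divergence free.

An integral of degree $\le m$ near $q\in M$ descends to a section of the pullback of $\cO(m)$ near the curve $q$. Its fibrewise jet of order $m+k-1$ along this curve is a global section of a vector bundle $J_q$ over $\PP^1$, which depends holomorphically on $q$. We claim that $H^0(J_p)$ consists only of the polynomials in $\la$ of degree $\le m$.

An element of $H^0(J_p)$ is a pair of jets $F(z,\la)$, $F'(w,\la)$, holomorphic in the two charts, with $F=\la^mF'$. Put $\widehat F(\zeta,\la)=\la^mF'(\la^{-n_1}\zeta_1,\dots,\la^{-n_c}\zeta_c,\la)$, so that $F=\widehat F\circ G$. Denote the homogeneous parts of degree $l$ by $F_l$ and $\widehat F_l$. Then $F_l$ contains only powers $\la^e$ with $e\ge0$. Since all $n_i\ge1$, $\widehat F_l$ contains only powers with $e\le m-l$.

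Subtract the polynomial $F_0$, and suppose that a lowest nonzero part $F_j$, $j\ge1$, remains. Then $F_j=\widehat F_j$, so $j\le m$ and $F_j$ is a polynomial of degree $\le m$ in $\la$. In degree $l=j+k-1$ we get
\[
F_l-\widehat F_l=\la^{-m-1}\sum_i z_{i+1}^k\,\frac{\partial F_j}{\partial z_i}.
\]
The right side contains only powers with $-m-1\le e\le-1$. The left side contains none of them, because $l\ge2m+2$. Thus the sum vanishes. As $k>j$, different summands have no monomial in common. So all $\partial F_j/\partial z_i$ vanish, a contradiction. The claim follows.

By semicontinuity, for $q$ near $p$ we have $\dim H^0(J_q)\le m+1$, and $\cN_q$ is a sum of line bundles of positive degree. An integral near $q$ therefore agrees with a trivial one to order at least $m$ along the curve $q$. The lowest term of the difference would be a section of $S^j\cN_q^*\otimes\cO(m)$ with $j>m$. This bundle has no nonzero sections, so the integral is trivial.
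\end{proof}

\section{Realization of Kronecker webs by Nijenhuis operators}\label{s3}

Recall that $L$ is a Nijenhuis operator if $[LX,LY]=L[X,Y]_L$, where $[X,Y]_L=[LX,Y]+[X,LY]-L[X,Y]$. Each $L_\la$ is then a Nijenhuis operator as well.

Fix a Kronecker web of type $\nn$ on $(M,p)$ and a Nijenhuis operator $L$ on a germ $(M',p')$ of the same dimension $m$. A \emph{realization} is a diffeomorphism $\Phi\colon(M,p)\to(M',p')$ such that $\Phi^*L$ extends $N$. A \emph{linear realization} is an isomorphism $\phi\colon T_pM\to T_{p'}M'$ with $\phi N=L\phi$ on $T_p\F$.

\begin{theo}\label{real}
Every linear realization is the differential of a realization. A realization exists if and only if the degrees $d_1\ge d_2\ge\cdots$ of the invariant factors of $L_{p'}$ satisfy
\begin{equation}\label{ros}
d_1+\dots+d_j\ \ge\ (n_1+1)+\dots+(n_j+1),\qquad j=1,\dots,c.
\end{equation}
\end{theo}

Condition \eqref{ros} always holds if $L_{p'}$ is cyclic. For $\nn=(1,1)$ it says that the eigenspaces of $L_{p'}$ have dimension at most 2.

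The proof rests on two lemmas. Choose coordinates on $M'$ centred at $p'$. For a constant vector $\eta\in\C^m$, let $E(y,\eta,\la)$ be the image of $y$ under the time-one flow of the field $L_\la\eta$. This map is holomorphic for bounded $\la$ and small $y,\eta$, and $E(y,0,\la)=y$. It is an exponential map of the Lie algebroid with anchor $L_\la$, cf.\ \cite{KSM,CF}.

\begin{lemm}\label{flow}
There are holomorphic matrices $P,Q$, equal to $\Id$ for $\eta=0$, such that the Jacobi matrices of $E$ satisfy
\begin{equation}\label{PQ}
E_y\,L_\la(y)=L_\la(E)\,P,\qquad E_\eta=L_\la(E)\,Q .
\end{equation}
\end{lemm}

\begin{proof}
Let $V=L_\la\eta$, with Jacobi matrix $V'$ and flow $\varphi_t$. Define a matrix $C$ by $CY=[\eta,Y]_{L_\la}$ for constant $Y$. The Nijenhuis identity $[V,L_\la Y]=L_\la CY$ says that $A(t)=L_\la(\varphi_t(y))$ satisfies $\dot A=V'A+AC$. Along the trajectory solve
\[
\dot P=-CP,\quad P(0)=\Id,\qquad\quad \dot Q=-CQ+\Id,\quad Q(0)=0 .
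\]
Then $\frac{d}{dt}(AP)=V'AP$ and $\frac{d}{dt}(AQ)=V'AQ+A$. These are the variational equations satisfied, with the same initial values, by $(\partial_y\varphi_t)A(0)$ and $\partial_\eta\varphi_t$. Put $t=1$, and note that $C=0$ for $\eta=0$.
\end{proof}

Let $\Lambda$ be the spectrum of $L_{p'}$. A holomorphic family of maps $\psi_\la\colon(M,p)\to(M',p')$, defined for $\la$ near $\Lambda$, will be called \emph{adapted} to a linear realization $\phi$ if $\psi_\la$ is constant along $\F_\la$ and
\begin{equation}\label{ad}
d_p\psi_\la-\phi=L_\la(p')\,R(\la)\qquad\text{with $R$ holomorphic.}
\end{equation}

Such families exist. For $\mu\in\Lambda$ choose a $c$-dimensional submanifold $S_\mu\ni p$ transversal to $\F_\mu$. For $\la$ near $\mu$ let $\pi_\la\colon M\to S_\mu$ be the projection along $\F_\la$. Since $N_\la$ is injective, $d_p\pi_\la-\Id=N_\la R_0(\la)$ with holomorphic $R_0$. Hence $\Psi\circ\pi_\la$ is adapted to $\phi$ for every diffeomorphism $\Psi$ with $d_p\Psi=\phi$.

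\begin{lemm}\label{key}
A family $\psi_\la$ adapted to $\phi$ determines a realization $\Phi$ with $d_p\Phi=\phi$. Moreover, if $\widetilde L=\Phi^*L$, then near $\{p\}\times\Lambda$
\begin{equation}\label{morph}
d\psi_\la\;\widetilde L_\la=L_\la(\psi_\la)\,\Xi,\qquad \psi_\la^*\chi_L=(\mathrm{unit})\cdot\chi_{\widetilde L},
\end{equation}
where $\Xi$ is a holomorphic matrix.
\end{lemm}

\begin{proof}
Let $D$ be a union of small disjoint closed discs centred at the points of $\Lambda$. Let $\cB$ be the Banach space of continuous maps $D\to\C^m$ that are holomorphic in the interior. Every $\xi\in\cB$ has a unique decomposition
\[
\xi=v+L_\la(p')\,\zeta,\qquad v\in\C^m,\quad\zeta\in\cB .
\]
This is division with remainder, and $v=\frac1{2\pi i}\oint_{\partial D}L_\la(p')^{-1}\xi\,d\la$.

Consider the holomorphic map $\widehat E(y,\eta)=E(y,\eta(\cdot),\cdot)$ from a neighbourhood of $0$ in $\C^m\times\cB$ to $\cB$. By \eqref{PQ} its derivative at $0$ is the isomorphism $(v,\zeta)\mapsto v+L_\la(p')\zeta$. The inverse function theorem gives unique holomorphic $\Phi$ and $\eta$, vanishing at $x=p$, such that
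\[
\psi_\la(x)=E\big(\Phi(x),\eta(x,\la),\la\big),\qquad\text{whence}\qquad d\psi_\la=E_y\,d\Phi+E_\eta\,d\eta .
\]
At $p$, condition \eqref{ad} and uniqueness of the remainder give $d_p\Phi=\phi$.

Let $X\in T_x\F$, and put $v=d\Phi(X)$, $\zeta=d\eta(X)$. Since $\psi_\la$ is constant along $\F_\la$, we have $d\psi_\la(NX)=\la\,d\psi_\la(X)$. Write $\la v=Lv+L_\la v$ and use $E_yL_\la=E_\eta Q^{-1}P$. This gives
\[
E_y\,d\Phi(NX)+E_\eta\,d\eta(NX)=E_y\,Lv+E_\eta\,(Q^{-1}Pv+\la\zeta).
\]
Both sides are values of the derivative of $\widehat E$ at $(\Phi(x),\eta(x,\cdot))$, which is injective. Hence $d\Phi(NX)=L\,d\Phi(X)$, so $\Phi$ is a realization.

The first formula in \eqref{morph} follows from \eqref{PQ}, with $\Xi=P\,d\Phi+Q\,d\eta\,\widetilde L_\la$. The second follows by taking determinants in the first identity of \eqref{PQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
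The first assertion follows from Lemma \ref{key}. It remains to decide when $N_p$ has a linear extension similar to $L_{p'}$.

Let $A$ be the transpose of one extension, and let $B$ be the inclusion of the annihilator of $T_p\F$ into $T_p^*M$. The transposes of all extensions are the operators $A+BF$. The basis $e_{ij}$ shows that $(A,B)$ is a controllable pair with controllability indices $n_i+1$. Rosenbrock's theorem \cite{Ros}, which holds over any field \cite{Kuc}, states that for such a pair some $A+BF$ has prescribed invariant factors, of total degree $m$, if and only if their degrees satisfy \eqref{ros}.
\end{proof}

\section{The $dd_L$-lemma and a criterion for existence of the potential}\label{s4}

Let $L$ be a Nijenhuis operator on $(M,p)$, and let $d_L=[i_L,d]$ be its Nijenhuis differential \cite{KSM}. It is given by the usual formula for $d$, with $X$ acting on functions as $LX$ and with the bracket $[\,,]_L$. It satisfies $d_L^2=0$ and $dd_L=-d_Ld$. Put $\delta:=d_{L_\la}=\la d-d_L$. Then $\delta^2=0$, and
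\begin{equation}\label{del}
\delta(\alpha\circ L_\la)=(d\alpha)\circ L_\la,\qquad \delta(d\theta)=dd_L\theta .
\end{equation}
It suffices to check the first identity on functions and exact 1-forms, where it is immediate.

Let $\mu$ be an eigenvalue of $L_p$ and $\g_\mu$ its eigenspace. Denote by $\Omega$ the algebra of germs at $(p,\mu)$ of forms on $M$ depending holomorphically on $\la$, and by $\cH^k_\mu(L)$ the cohomology of $(\Omega,\delta)$. The next lemma is a cohomological form of the local splitting theorem for Lie algebroids (see \cite{Fer}). We prove the analytic version with a parameter that we need.

\begin{lemm}\label{red}
Let $r=\dim\g_\mu$. Choose functions $y_1,\dots,y_{m-r}$ vanishing at $p$ such that the forms $\delta y_i=dy_i\circ L_\la$ are independent at $(p,\mu)$. Then $\cH^\bullet_\mu(L)$ is the cohomology of the quotient of $\Omega$ by the ideal generated by all $y_i$ and $\delta y_i$. In particular, $\cH^k_\mu(L)=0$ for $k>r$.
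\end{lemm}

\begin{proof}
Let $\Omega_j$ be the quotient by $y_i,\delta y_i$, $i\le j$. It is an exterior algebra on $m-j$ generators over the ring of function germs on $\{y_1=\dots=y_j=0\}\times\C$. Put $y=y_j$. It is enough to show that the kernel $(y,\delta y)$ of $\Omega_{j-1}\to\Omega_j$ is acyclic.

Choose a $\la$-dependent vector field $Y$ with $\delta y(Y)=1$ and $\delta y_i(Y)=0$ for $i<j$. The contraction $\iota$ with $Y$ descends to $\Omega_{j-1}$. The derivation $\mathcal L=\delta\iota+\iota\delta$ commutes with $\iota$, acts on functions as the field $L_\la Y$, and satisfies $\mathcal Ly=1$. So prescribing $\mathcal L\gamma$ is a linear system of ODEs along a field transversal to $y=0$. It has a unique solution with $\gamma\equiv0\bmod y$.

Let $\alpha\in(y,\delta y)$ be closed, and solve $\mathcal L\gamma=\iota\alpha$ in this way. By uniqueness $\iota\gamma=0$. The closed form $\alpha'=\alpha-\delta\gamma$ lies in $(y,\delta y)$ and satisfies $\iota\alpha'=0$, hence $\mathcal L\alpha'=0$. Moreover $\alpha'=\iota(\delta y\wedge\alpha')\equiv0\bmod y$. By uniqueness again, $\alpha'=0$.
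\end{proof}

\begin{theo}\label{ddl}
Let $k\ge2$, and let $\beta$ be a $k$-form with $d\beta=d_L\beta=0$. Then $\beta=dd_L\theta$ for some $(k-2)$-form $\theta$ if and only if the class of $\beta$ in $\cH^k_\mu(L)$ vanishes for every eigenvalue $\mu$ with $\dim\g_\mu\ge k$.
\end{theo}

For $k=2$ and cyclic $L_p$ there is no condition, and one recovers the lemma of \cite{Tur97,BKM21}.

\begin{proof}
Necessity follows from \eqref{del}. Conversely, by the hypothesis and Lemma \ref{red}, $\beta=\delta\gamma$ near $\{p\}\times\Lambda$, where $\Lambda$ is the spectrum of $L_p$. Choose unions of disjoint open discs $D'\Subset D$ centred at the points of $\Lambda$, and a ball $U\ni p$. We may assume that $\gamma$ is holomorphic on $U\times D$ and that the spectrum of $L_x$ lies in $D'$ for $x\in U$.

Let $K$ be the homotopy operator of the Poincar\'e lemma on $U$. For $\la\notin D'$ put $K_\la\alpha=(K(\alpha\circ L_\la^{-1}))\circ L_\la$. By \eqref{del}, $\delta K_\la\alpha=\alpha$ for every $\delta$-closed $\alpha$ of positive degree. Thus $\gamma'=K_\la\beta$ satisfies $\delta\gamma'=\beta$, and $\gamma'=O(\la^{-1})$ at infinity. On the annuli $D\setminus\overline{D'}$ we have $\gamma-\gamma'=\delta\tau$ with $\tau=K_\la(\gamma-\gamma')$.

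By Cauchy's formula $\tau=\tau_++\tau_-$, where $\tau_+$ is holomorphic in $D$ and $\tau_-=\la^{-1}\theta+O(\la^{-2})$ is holomorphic outside $\overline{D'}$. The form
\[
\gamma-\delta\tau_+=\gamma'+\delta\tau_-
\]
is entire in $\la$ and tends to $d\theta$ at infinity. By Liouville's theorem it equals $d\theta$. Therefore $\beta=\delta(d\theta)=dd_L\theta$.
\end{proof}

\begin{theo}\label{pot}
Consider a Kronecker web of corank $c\ge2$, a Nijenhuis operator $L$ extending $N$, and a defining form $\beta$.
\begin{enumerate}
\item[(i)] One has $d\beta=d_L\beta=0$ if and only if $\beta_\la/\chi_L$ is closed.
\item[(ii)] Let the web be divergence free, with $d\Sigma_\la=0$, and write $\beta=\Sigma/u$. Then the conditions in (i) hold if and only if $u\chi_L$ is a polynomial integral, or equivalently
\begin{equation}\label{tr}
Xu=0,\qquad (NX)u+u\,X(\Tr L)=0\qquad\text{for all }X\in T\F .
\end{equation}
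\item[(iii)] The form $\beta$ has a potential, $\beta=dd_L\theta$, if and only if the conditions in (i) hold and its class in $\cH^c_\mu(L)$ vanishes whenever $\dim\g_\mu=c$.
\end{enumerate}
\end{theo}

\begin{proof}
By \eqref{chi} and \eqref{del}, $\la\,d\beta-d_L\beta=d(\beta_\la/\chi_L)\circ L_\la$. This proves (i).

In (ii), $\beta_\la/\chi_L=\Sigma_\la/(u\chi_L)$, and this form is closed exactly when $u\chi_L$ is constant along $\F_\la$. Every Nijenhuis operator satisfies $d\chi_L\circ L_\la=-\chi_L\,d\Tr L$ \cite{BKM22}. Hence
\[
(N_\la X)(u\chi_L)=\chi_L\,\big(\la\,Xu-(NX)u-u\,X(\Tr L)\big),
\]
which gives \eqref{tr}.

Finally, $\g_\mu\cap T_p\F=0$ because $N_\mu$ is injective. So $\dim\g_\mu\le c$, and (iii) follows from Theorem \ref{ddl}.
\end{proof}

\begin{rema}
For $u=1$ condition \eqref{tr} is hypothesis (III). The case $c=2$, $u=1$ therefore proves the conjecture of \cite[Rem.~3.6]{PS}. Nonconstant $u$ do occur. In \cite[Ex.~6.4]{PS} one has $L=\mathrm{diag}(x_1,\dots,x_4)$ and $f=\Pi^r$, where $\Pi=(x_1-x_4)(x_2-x_4)(x_3-x_4)$. There (III) fails for $r\ne-1$, while \eqref{tr} holds with $u=\Pi^{-r-1}$.
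\end{rema}

\section{Heavenly PDEs corresponding to arbitrary Nijenhuis operators}\label{s5}

Let $L$ be a Nijenhuis operator on an $m$-dimensional germ $(M',p')$, and let $c\ge2$.

\begin{defi}
The \emph{heavenly system} $\HE_c(L)$ is the condition on a $(c-2)$-form $\theta$ that $\beta=dd_L\theta$ be decomposable. For $c=2$ it is equation \eqref{heav}. A solution is \emph{nondegenerate} if $\beta_{p'}\ne0$ and $\ker\beta_{p'}$ contains no complex eigenvector of $L_{p'}$.
\end{defi}

A nondegenerate solution defines a Kronecker web with $T\F=\ker\beta$ and $N=L|_{T\F}$, as in \cite[Sec.~4]{PS}. Indeed, $\beta$ is closed, and for large $\la$ the distribution $N_\la T\F$ is the kernel of the closed form $\beta\circ L_\la^{-1}$. Integrability for all $\la$ follows by analyticity. We say that $\HE_c(L)$ \emph{describes} this web and all webs isomorphic to it.

Each eigenspace $\g_\mu$ of $L_{p'}$ is a Lie algebra under $(\partial_vL)w-(\partial_wL)v$, which is the value of $[v,w]_{L-\mu}$ at $p'$. It is the isotropy algebra of the Lie algebroid with anchor $L-\mu$. Evaluating forms at $(p',\mu)$ and restricting them to $\g_\mu$ turns $\delta$ into the Chevalley--Eilenberg differential, up to sign. This differential has nonzero image in the top degree exactly when the algebra is not unimodular. Thus, if $\dim\g_\mu=c$,
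\begin{equation}\label{uni}
\delta\gamma|_{\g_\mu}\ne0\text{ for some $(c-1)$-form }\gamma\quad\Longleftrightarrow\quad\g_\mu\text{ is not unimodular.}
\end{equation}

Let $\nn$ be a type with $\sum_{i=1}^c(n_i+1)=m$. We call $L$ \emph{$\nn$-admissible} if \eqref{ros} holds and no $\g_\mu$ of dimension $c$ is unimodular. This is a condition on the 1-jet of $L$ at $p'$.

\begin{theo}\label{main}
Let $L$ be any Nijenhuis operator on $(M',p')$.
\begin{enumerate}
\item[(a)] $\HE_c(L)$ describes at least one web of type $\nn$ if and only if $L$ is $\nn$-admissible.
\item[(b)] If $L$ is $\nn$-admissible and its eigenvalues are constant, the webs of type $\nn$ described by $\HE_c(L)$ are exactly the divergence free ones.
\item[(c)] If the eigenvalues of $L$ are not all constant, every divergence free web described by $\HE_c(L)$ has a nontrivial polynomial integral of degree $m$.
\item[(d)] Let $n_c\ge1$. Then $\HE_c(L)$ describes all divergence free webs of type $\nn$ if and only if $L$ is $\nn$-admissible and has constant eigenvalues.
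\end{enumerate}
\end{theo}

Part (b) will follow from a more general statement. Call an eigenvalue $\mu$ of $L_{p'}$ \emph{constant} if, near $(p',\mu)$, $\chi_L$ is a unit times a power of $\la-\mu$.

\begin{theo}\label{exact}
Let $L$ be $\nn$-admissible. Assume that each eigenvalue $\mu$ of $L_{p'}$ is constant or satisfies $\cH^c_\mu(L)=0$. A web of type $\nn$ on $(M,p)$ is described by $\HE_c(L)$ if and only if there are a diffeomorphism $\Psi\colon(M,p)\to(M',p')$ and a defining form $\beta$ such that $d_p\Psi$ is a linear realization and $\beta_\la/\Psi^*\chi_L$ is closed. In this case $\Phi_*\beta=dd_L\theta$ for some realization $\Phi$ and some $\theta$.
\end{theo}

We need two lemmas and the following elementary fact.
\begin{itemize}
\item[(V)] Two holomorphic families of volume forms on $(\C^c,0)$ that agree at $0$ are related by a holomorphic family of diffeomorphisms tangent to the identity at $0$.
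\end{itemize}
Indeed, replacing $z_1$ by $a(0,\la)^{-1}\int_0^{z_1}a\,dz_1$ turns $a(z,\la)\,dz_1\wedge\dots\wedge dz_c$ into its value at $0$.

\begin{lemm}\label{transfer}
Let $\psi_\la$ be an adapted family for a web of corank $c$ on $(M,p)$, and let $\Phi$ be the realization that it determines. Let $\sigma=\beta_\la/s$ be closed, where $\beta$ is a defining form and $s$ is a monic polynomial of degree $m$ in $\la$. Suppose that for each $\mu\in\Lambda$, near $(p,\mu)$,
\begin{enumerate}
\item[(1)] $\psi_\la^*\chi_L=(\mathrm{unit})\cdot s$;
\item[(2)] either $\cH^c_\mu(L)=0$, or $\sigma=\psi_\la^*\,d(\gamma\circ L_\la^{-1})$ for a form $\gamma$ holomorphic near $(p',\mu)$.
\end{enumerate}
Then $\Phi_*\beta=dd_L\theta$ for some $\theta$.
\end{lemm}

\begin{proof}
Let $\widetilde L=\Phi^*L$. For $x$ near $p$ all $m$ roots of $\chi_{\widetilde L}(x,\cdot)$ lie near $\Lambda$. By (1) and \eqref{morph} they are roots of $s(x,\cdot)$ with the same multiplicities. So $s=\chi_{\widetilde L}$, and Theorem \ref{pot}(i) applies to $\widetilde L$.

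By Theorem \ref{pot}(iii) it remains to show that the class of $\beta$ vanishes in the second case of (2). Let $\widetilde\delta=d_{\widetilde L_\la}$. By \eqref{chi} and \eqref{del},
\[
\beta=\sigma\circ\widetilde L_\la=\widetilde\delta\widetilde\gamma,\qquad
\widetilde\gamma:=\big(\psi_\la^*(\gamma\circ L_\la^{-1})\big)\circ\widetilde L_\la .
\]
By \eqref{morph}, $\widetilde\gamma=\gamma_{\psi_\la}(\Xi\,\cdot\,,\dots,\Xi\,\cdot\,)$. So $\widetilde\gamma$ is holomorphic at $(p,\mu)$.
\end{proof}

\begin{lemm}\label{model}
Let $\g_\mu$ have dimension $c$ and not be unimodular. Let $S\ni p'$ be a $c$-dimensional submanifold transversal to $\im L_\mu(p')$, and let $\nu_\la$ be a holomorphic family of volume forms on $S$. There is a form $\gamma$, holomorphic near $(p',\mu)$, such that
\[
d(\gamma\circ L_\la^{-1})\big|_S=h\,\nu_\la/\chi_L,\qquad h\text{ holomorphic},\quad h(p',\la)\equiv1 .
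\]
\end{lemm}

\begin{proof}
Take $\gamma$ as in \eqref{uni}. Write $\delta\gamma=i(W)\omega$, where $\omega$ is a volume form and $W$ is an $n$-vector field, $n=m-c$. The form
\[
\chi_L\,d(\gamma\circ L_\la^{-1})=\chi_L\,(\delta\gamma)\circ L_\la^{-1}=i\big((\wedge^nL_\la)W\big)\,\omega
\]
is holomorphic. At $(p',\mu)$ the condition $\delta\gamma|_{\g_\mu}\ne0$ says that $W$ has nonzero image in $\wedge^n(T_{p'}M'/\g_\mu)$. Hence $(\wedge^nL_\mu)W$ spans $\wedge^n\im L_\mu(p')$. The displayed form therefore restricts to a volume form $h\nu_\la$ on $S$. Divide $\gamma$ by $h(p',\la)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Necessity follows from Theorem \ref{pot}. For sufficiency, identify $M$ with $M'$ by $\Psi$, and put $s=\chi_L$, $\sigma=\beta_\la/s$. Fix $\mu\in\Lambda$, take $S_\mu$ and $\pi_\la$ as in Section \ref{s3}, and let $\nu_\la=\beta_\la|_{S_\mu}$. Then $\beta_\la=e\,\pi_\la^*\nu_\la$, where $e$ is a unit equal to $1$ on $S_\mu$. Closedness of $\sigma$ means that $s/e$ is constant along $\F_\la$. Hence
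\begin{equation}\label{basic}
s=e\,\pi_\la^*s,\qquad\sigma=\pi_\la^*(\nu_\la/s).
\end{equation}

If $\cH^c_\mu(L)=0$, put $\psi_\la=\pi_\la$ near $\mu$. Otherwise $\dim\g_\mu=c$ by Lemma \ref{red}, and so $\im L_\mu(p)=T_p\F_\mu$. Moreover $s=(\la-\mu)^ks_0$ with a unit $s_0$, by hypothesis. Take $\gamma$ and $h$ from Lemma \ref{model}. By (V) there are diffeomorphisms $\kappa_\la$ of $S_\mu$, tangent to the identity at $p$, with $\kappa_\la^*(h\nu_\la/s_0)=\nu_\la/s_0$. Put $\psi_\la=\kappa_\la\circ\pi_\la$. Then $\psi_\la^*s$ is a unit times $s$, and \eqref{basic} gives $\psi_\la^*\,d(\gamma\circ L_\la^{-1})=\sigma$.

In both cases $d_p\psi_\la=d_p\pi_\la$, so the family is adapted. Lemma \ref{transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $\beta=dd_L\theta$ define a web of type $\nn$. Then \eqref{ros} holds by Theorem \ref{real}. If $\dim\g_\mu=c$, then $\g_\mu$ is complementary to $\ker\beta_{p'}$. So $\beta=\delta(d\theta)$ is nonzero on $\g_\mu$, and $\g_\mu$ is not unimodular by \eqref{uni}.

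Conversely, let $L$ be $\nn$-admissible. Identify $M'$ with a neighbourhood of $0$ in $T=T_{p'}M'$. By Rosenbrock's theorem there is a subspace $T_0\subset T$ such that $L_{p'}|_{T_0}$ defines a translation invariant web of type $\nn$. Let $b$ be a constant defining form of this web, and let $\cN$ be its bundle, with fibres $T/L_\la(p')T_0$. On the fibres of $\cN$ consider the form
\[
\sigma^\infty=b_\la/\chi_L(p',\la).
\]
It is a volume form for $\la\in\C\setminus\Lambda$, and $\la^c\sigma^\infty$ is a volume form near $\la=\infty$.

For each $\mu\in\Lambda$ choose a linear complement $S_\mu$ of $L_\mu(p')T_0$. Over a small disc $D_\mu\ni\mu$ it identifies $\cN$ with $D_\mu\times S_\mu$. Near the zero section of this product put
\[
\sigma^\mu=h\,(b_\la/\chi_L)|_{S_\mu}.
\]
Here $h=1$ if $\dim\g_\mu<c$, and otherwise $h$ is given by Lemma \ref{model} with $\nu_\la=b_\la|_{S_\mu}$.

Over a thin annulus around $\mu$, and near the zero section, $\sigma^\mu$ and $\sigma^\infty$ are fibrewise volume forms which agree on the zero section. By (V) they are identified by a fibre preserving map tangent to the identity along this section. Reglue a neighbourhood of the zero section of $\cN$ along the annuli by these maps. We get a submersion $Z\to\PP^1$ with a fibrewise meromorphic $c$-form and a section $p$ whose normal bundle is still $\cN$.

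Lemma \ref{tw} gives a web on $(M,p)$ with $T_pM=T$ and $N_p=L_{p'}|_{T_0}$. For $\la$ near $\mu$ put $\psi_\la=\mathrm{ev}_\la\colon M\to S_\mu\subset M'$. Then $d_p\psi_\la$ is the projection onto $S_\mu$ along $L_\la(p')T_0$, so $\psi_\la$ is adapted to $\Id_T$.

The fibrewise form on $Z$ pulls back to a closed form $\sigma=\beta_\la/s$ on $M$, where $\beta$ is any defining form. By construction $s$ is holomorphic on $M\times\C$, it is a unit times $\psi_\la^*\chi_L$ near $\Lambda$, and $\la^{-m}s$ is a unit near $\infty$. So $s$ is a polynomial of degree $m$, and we make it monic by rescaling $\beta$. Hypothesis (2) of Lemma \ref{transfer} holds by Lemmas \ref{red} and \ref{model}. Hence the web is described by $\HE_c(L)$.

(b) Here $\chi_L$ depends only on $\la$. So $\beta_\la/\Psi^*\chi_L$ is closed if and only if $\beta_\la$ is, for any $\Psi$. A linear realization exists by \eqref{ros}. Apply Theorem \ref{exact} and Lemma \ref{div}.

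(c) By Theorem \ref{pot}, $u\chi_L$ is a polynomial integral for some unit $u$. If it were trivial, its leading coefficient $u$ would be constant, and then so would all coefficients of $\chi_L$.

(d) This follows from (a), (b), (c) and Theorem \ref{noint}.
\end{proof}

\section{The 4D case: self-dual vacuum metrics, normal forms and examples}\label{s6}

Now let $m=4$ and $\nn=(1,1)$. A two-dimensional Lie algebra is unimodular only if it is abelian. So $L$ is admissible exactly when each $\g_\mu$ is a line or a nonabelian plane. We say that a solution of \eqref{heav} \emph{produces} a metric $g$ if its web is spanned by fields \eqref{MN} with metric $g$.

We use two standard facts \cite{Gin,MW}. The metric depends only on the closed form $\Sigma_\la$. The three coefficients of $\Sigma_\la$ form a parallel frame of the self-dual or of the anti-self-dual 2-forms. Since the $\F_\la$ have no common first integral, the web determines $\Sigma_\la$, and hence $g$, up to a constant factor.

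\begin{theo}\label{metrics}
The solutions of \eqref{heav} near $p'$ produce, up to isometry, all germs of self-dual vacuum Einstein metrics if and only if $L$ is admissible and has constant eigenvalues. Moreover, there is a self-dual vacuum metric no germ of which is produced by any equation \eqref{heav} whose operator has a nonconstant eigenvalue.
\end{theo}

\begin{proof}
The ``if'' part follows from the Mason--Newman theorem and Theorem \ref{main}(b). Admissibility is necessary by Theorem \ref{main}(a). It remains to prove the last assertion.

Let $g$ be the metric of the web of Theorem \ref{noint}, with closed form $\Sigma_\la$. Suppose that a germ of $g$ is produced by an equation with a nonconstant eigenvalue. By Theorem \ref{main}(c) it is also the metric of a web, with closed form $\Sigma'_\la$, that has a nontrivial integral of degree 4.

Suppose first that $\Sigma_\la$ and $\Sigma'_\la$ have the same duality. Then both parametrize the conic of decomposable forms in one three-dimensional space of parallel 2-forms. The webs thus differ by a M\"obius transformation of $\la$, which preserves the existence of nontrivial integrals of degree $\le4$. This contradicts Theorem \ref{noint}.

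If the dualities are opposite, the whole bundle of 2-forms has a parallel frame, so $g$ is flat. In flat coordinates $\Sigma_\la$ has constant coefficients. Its web is then translation invariant and has a nontrivial integral of degree 1, again a contradiction.
\end{proof}

Consider the normal forms $\mathbf A$--$\mathbf H$ in the Appendix of \cite{PS}, at points where eigenvalues denoted by different symbols are distinct. The forms $\mathbf A$--$\mathbf E$ are cyclic. The others contain one or two scalar $2\times2$ blocks. A constant scalar block has abelian $\g_\mu$. For a block $x_1\Id$ in the variables $x_1,x_2$, the bracket of $\partial_1$ and $\partial_2$ in $\g_\mu$ is $\partial_2$. Theorems \ref{real}, \ref{main} and \ref{metrics} now answer the questions of \cite[Sec.~8, item~1]{PS}.

\begin{coro}
Every Kronecker web of 3-web type in 4D is realized by each of the normal forms $\mathbf A$--$\mathbf H$. The inadmissible forms are exactly $\mathbf{F_3}$, $\mathbf{F_4}$, $\mathbf{F_5}$, $\mathbf{G_1}$, $\mathbf{G_2}$, $\mathbf{G_3}$, $\mathbf{H_1}$, $\mathbf{H_3}$. The forms whose equations produce all self-dual vacuum metrics are exactly $\mathbf{A_4}$, $\mathbf{B_4}$, $\mathbf{C_3}$, $\mathbf{D_3}$, $\mathbf{E_1}$.
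\end{coro}

Theorem \ref{exact} applies to every admissible form on this list. Only a block $x_1\Id$ needs checking. By Lemma \ref{red} we may discard the other two variables, and then
\[
\delta(a\,dx_1+b\,dx_2)=\big(b+(\la-x_1)(\partial_1b-\partial_2a)\big)\,dx_1\wedge dx_2 .
\]
Given $b$, choose $a$ with $\partial_2a=\partial_1b$. This shows that $\cH^2_\mu(L)=0$.

Each of the equations with nonconstant eigenvalues is therefore governed by a \emph{linear} system. Fix a defining form $\beta$ of the web. For a quartic polynomial $s$ in $\la$, closedness of $\beta_\la/s$ reads
\begin{equation}\label{lin}
ds\wedge\beta_\la=s\,d\beta_\la .
\end{equation}
For $\beta=\Sigma$ this is the Killing spinor equation. We spell out four cases. The form $\mathbf{A_0}$ is $\mathrm{diag}(x_1,x_2,x_3,x_4)$ and $\mathbf{G_0}$ is $\mathrm{diag}(x_1,x_1,x_3,x_3)$. The forms $\mathbf{H_0}$ and $\mathbf{D_0}$ arise from $\mathbf{G_0}$ by turning the first block, or both blocks, into Jordan blocks.

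\begin{coro}
Consider a web of 3-web type in 4D, not necessarily divergence free.
\begin{enumerate}
\item[(i)] It is described by equation $\mathbf{A_0}$ if and only if \eqref{lin} has a solution $u\prod_{i=1}^4(\la-\xi_i)$, where $u$ is a unit, the $\xi_i(p)$ are distinct, and the $d_p\xi_i$ are independent.
\item[(ii)] Equations $\mathbf{D_0}$, $\mathbf{G_0}$ and $\mathbf{H_0}$ describe the same webs. These are the webs for which \eqref{lin} has a solution $u(\la-\xi_1)^2(\la-\xi_3)^2$, where $u$ is a unit, $\xi_1(p)\ne\xi_3(p)$, and $d_p\xi_1,d_p\xi_3\ne0$.
\end{enumerate}
\end{coro}

\begin{proof}
Necessity follows from Theorem \ref{pot}. Conversely, as in \eqref{basic}, a solution of \eqref{lin} is locally a unit times a first integral of $\F_\la$. Hence $e^i=d_p\xi_i$ annihilates $T_p\F_{\mu_i}$, where $\mu_i=\xi_i(p)$. That is, $e^i(NX)=\mu_ie^i(X)$. In (i) we may thus apply Theorem \ref{exact} to $\Psi=(\xi_1,\dots,\xi_4)$ and $\beta/u$.

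In (ii) the annihilators of $T_p\F_{\mu_1}$ and $T_p\F_{\mu_3}$ are complementary planes. Choose bases $e^1,e^2$ and $e^3,e^4$ in them. This coframe is a linear realization of $\mathbf{G_0}$. Let $\alpha(\la)$ annihilate $T_p\F_\la$, with $\alpha(\mu_1)=e^1$. Differentiating $\alpha(NX)=\la\alpha(X)$ in $\la$ shows that replacing $e^2$ by $\alpha'(\mu_1)+te^2$, with $t$ large, gives a linear realization of $\mathbf{H_0}$. Treating $e^4$ in the same way gives one of $\mathbf{D_0}$. In each case apply Theorem \ref{exact} to a map $\Psi$ with this differential and with components $x_1=\xi_1$, $x_3=\xi_3$.
\end{proof}

\begin{rema}
Self-dual vacuum metrics with Killing spinors were studied by Dunajski and Mason \cite{DM}, who construct them from linear equations. By Theorem \ref{main}(c), all vacuum metrics produced with nonconstant eigenvalues belong to this class. For a divergence free web in case (ii), the square root of $\pm s$ is a nontrivial quadratic integral, which gives a triholomorphic Killing vector \cite{DM}. This accounts for the Killing vector found for $\mathbf{G_0}$ in \cite[Sec.~6]{PS}.
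\end{rema}

\begin{exa}
The Nijenhuis operator $L=x_1\,\partial_1\otimes dx_2+\partial_3\otimes dx_3+2\,\partial_4\otimes dx_4$ has constant eigenvalues $0,0,1,2$. At the origin it is singular and not cyclic. The algebra $\g_0=\langle\partial_1,\partial_2\rangle$ is nonabelian, the bracket of $\partial_1$ and $\partial_2$ being $\partial_1$. So the solutions near the origin of its equation
\[
(x_1f_{11}+f_1)f_{34}-x_1f_{13}f_{14}=2(f_{13}f_{24}-f_{14}f_{23})
\]
produce all self-dual vacuum metrics.
\end{exa}

\section{Concluding remarks}

\begin{enumerate}
\item Theorems \ref{real}, \ref{ddl}, \ref{pot}, \ref{main} and \ref{metrics} hold for all analytic Nijenhuis operators. Theorem \ref{exact} leaves out nonconstant eigenvalues with $\cH^c_\mu(L)\ne0$. For these the criterion of Theorem \ref{pot}(iii) still applies, but we have not reduced it to a condition on $\chi_L$.
\item The cohomological condition in Theorem \ref{ddl} cannot be omitted. If $L$ has constant coefficients and $\dim\g_\mu\ge k$, a constant $k$-form that is nonzero on $\g_\mu$ is $d$- and $d_L$-closed. It is not $dd_L$-exact, because $\g_\mu$ is abelian.
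\item The proofs use complex values of $\la$, and hence analyticity. They do not cover smooth webs and operators.
\end{enumerate}

\begin{thebibliography}{BKM22}

\bibitem[BKM21]{BKM21} A.~Bolsinov, A.~Konyaev, and V.~Matveev, \emph{Applications of Nijenhuis geometry: non-degenerate singular points of Poisson--Nijenhuis structures}, Eur. J. Math. \textbf{8}, 1355--1376; arXiv:2001.04851.

\bibitem[BKM22]{BKM22} A.~Bolsinov, A.~Konyaev, and V.~Matveev, \emph{Nijenhuis geometry}, Adv. Math. \textbf{394} (2022), 108001.

\bibitem[CF03]{CF} M.~Crainic and R.~L.~Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. \textbf{157} (2003), 575--620.

\bibitem[DM03]{DM} M.~Dunajski and L.~J.~Mason, \emph{Twistor theory of hyper-K\"ahler metrics with hidden symmetries}, J. Math. Phys. \textbf{44} (2003), 3430--3454.

\bibitem[Fer02]{Fer} R.~L.~Fernandes, \emph{Lie algebroids, holonomy and characteristic classes}, Adv. Math. \textbf{170} (2002), 119--179.

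\bibitem[Gin82]{Gin} S.~Gindikin, \emph{Bundles of differential forms and the Einstein equation} (in Russian), Yadernaya Fiz. \textbf{36} (1982), 537--548.

\bibitem[GZ91]{GZ} I.~Gelfand and I.~Zakharevich, \emph{Webs, Veronese curves, and bihamiltonian systems}, J. Funct. Anal. \textbf{99} (1991), 150--178.

\bibitem[Kod62]{Kod} K.~Kodaira, \emph{A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds}, Ann. of Math. \textbf{75} (1962), 146--162.

\bibitem[KP17]{KP} B.~Kruglikov and A.~Panasyuk, \emph{Veronese webs and nonlinear PDEs}, J. Geom. Phys. \textbf{115} (2017), 45--60.

\bibitem[KSM90]{KSM} Y.~Kosmann-Schwarzbach and F.~Magri, \emph{Poisson--Nijenhuis structures}, Ann. Inst. H. Poincar\'e \textbf{53} (1990), 35--81.

\bibitem[KSS21]{KSS} B.~Konopelchenko, W.~Schief, and A.~Szereszewski, \emph{Self-dual Einstein spaces and the general heavenly equation. Eigenfunctions as coordinates}, Class. Quantum Grav. \textbf{38} (2021), 045007.

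\bibitem[Kuc81]{Kuc} V.~Ku\v{c}era, \emph{Assigning the invariant factors by feedback}, Kybernetika \textbf{17} (1981), no.~2.

\bibitem[MN89]{MN} L.~J.~Mason and E.~T.~Newman, \emph{A connection between the Einstein and Yang--Mills equations}, Commun. Math. Phys. \textbf{121} (1989), 659--668.

\bibitem[MW96]{MW} L.~J.~Mason and N.~M.~J.~Woodhouse, \emph{Integrability, Self-Duality and Twistor Theory}, Oxford University Press, 1996.

\bibitem[Pan19]{Pan} A.~Panasyuk, \emph{Kronecker webs, Nijenhuis operators, and nonlinear PDEs}, Banach Center Publ. \textbf{117} (2019), 177--210.

\bibitem[Pen76]{Pen} R.~Penrose, \emph{Nonlinear gravitons and curved twistor theory}, Gen. Rel. Grav. \textbf{7} (1976), 31--52.

\bibitem[Ple75]{Ple} J.~F.~Pleba\'nski, \emph{Some solutions of complex Einstein equations}, J. Math. Phys. \textbf{16} (1975), 2395--2402.

\bibitem[PS22]{PS} A.~Panasyuk and A.~Szereszewski, \emph{Webs, Nijenhuis operators, and heavenly PDEs}, arXiv:2211.03197.

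\bibitem[PS26]{PS26} A.~Panasyuk and A.~Szereszewski, \emph{Dispersionless Hirota system and hidden symmetries of heavenly equation}, arXiv:2602.23506.

\bibitem[Ros70]{Ros} H.~H.~Rosenbrock, \emph{State-Space and Multivariable Theory}, Nelson, London, 1970.

\bibitem[Sch96]{Sch} W.~K.~Schief, \emph{Self-dual Einstein spaces via a permutability theorem for the Tzitzeica equation}, Phys. Lett. A \textbf{223} (1996), 55--62.

\bibitem[Tur97]{Tur97} F.-J.~Turiel, \emph{L'\'equation $2i\partial\bar\partial f=\beta$ pour les tenseurs de Nijenhuis de type $(1,1)$}, C. R. Acad. Sci. Paris, S\'er.~I \textbf{325} (1997), 1313--1316.

\bibitem[Tur10]{Tur10} F.-J.~Turiel, \emph{On the local theory of Veronese webs}, arXiv:1001.3098.

\bibitem[Zak01]{Zak} I.~Zakharevich, \emph{Kronecker webs, bihamiltonian structures, and the method of argument translation}, Transform. Groups \textbf{6} (2001), 267--300.

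\end{thebibliography}

\end{document}
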